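\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,slashed}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{conventions}{Conventions}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\del}{\partial}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\slD}{\slashed{D}}
\newcommand{\slS}{\slashed{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
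\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of compactness for the Seiberg--Witten equation with multiple spinors in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We use the maximum principle to bound the curvature of a solution of the Seiberg--Witten equation with multiple spinors pointwise by a negative power of the norm of the spinor.
  This gives a short proof of the compactness theorem of Haydys and Walpuski.
\end{abstract}

\section{Introduction}

Let $M$ be a closed, connected, oriented Riemannian three--manifold with a spin structure, and let $\slS$ be its spinor bundle.
Let $\sL$ be a Hermitian line bundle over $M$, and let $E$ be an $\SU(n)$--bundle carrying a connection $B$.
For a section $\Psi$ of $\Hom(E,\slS\otimes\sL)$ put
\[
  \mu(\Psi) := \Psi\Psi^* - \tfrac12|\Psi|^2\,\mathrm{id}_{\slS}.
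\]
We regard $\mu(\Psi)$ as an imaginary two--form by means of Clifford multiplication,
$e^j\wedge e^k \mapsto \frac12[\gamma_j,\gamma_k] = \varepsilon_{jkl}\gamma_l$.
In its blown-up form, the \emph{Seiberg--Witten equation with $n$ spinors} asks for a connection $A$ on $\sL$, a section $\Psi$ and an angle $\alpha\in[0,\pi/2]$ with
\begin{equation}
  \label{Eq_SW}
  \|\Psi\|_{L^2}=1,\qquad
  \slD_{A\otimes B}\Psi=0,\qquad
  \sin(\alpha)^2F_A=\cos(\alpha)^2\mu(\Psi).
\end{equation}
Ellipticity is lost at $\alpha=0$.
The purpose of this article is to give a short proof of the following description of sequences of solutions.

\begin{theorem}[{Haydys--Walpuski \cite[Theorem 1.5]{HW}}]
  \label{Thm_A}
  Every sequence $(A_i,\Psi_i,\alpha_i)$ of solutions of \eqref{Eq_SW} with $\alpha_i\in(0,\pi/2]$ has a subsequence with the following properties.
  If $\limsup\alpha_i>0$, then it converges in $C^\infty$, up to gauge transformations, to a solution.
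  If $\limsup\alpha_i=0$, then:
  \begin{itemize}
  \item
    There are a closed, nowhere-dense set $Z\subset M$ and a smooth solution $(A,\Psi,0)$ of \eqref{Eq_SW} over $M\setminus Z$, with $A$ a connection on $\sL|_{M\setminus Z}$.
    The function $|\Psi|$ has a H\"older continuous extension to $M$ whose zero set is $Z$.
  \item
    After gauge transformations over $M\setminus Z$, we have $A_i\rightharpoonup A$ in $W^{1,2}_\loc$ and $\Psi_i\rightharpoonup\Psi$ in $W^{2,2}_\loc$.
    Moreover, $|\Psi_i|\to|\Psi|$ in $C^{0,\beta}(M)$ for some $\beta>0$.
  \end{itemize}
\end{theorem}

We derive this from a pointwise estimate which is uniform in $\alpha$.

\begin{theorem}
  \label{Thm_B}
  There are constants $\kappa,c>0$, depending only on $M$, $E$ and $B$, such that every solution of \eqref{Eq_SW} with $\alpha\in(0,\pi/2)$ satisfies
  \[
    |\Psi|^{2\kappa}\bigl(|F_A|+|\nabla_{A\otimes B}\Psi|^2\bigr)\leq c.
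  \]
\end{theorem}

\begin{remark}
  The proof in \cite{HW} builds on work of Taubes \cite{T13}.
  Walpuski and Zhang \cite{WZ} gave a second proof, which covers a larger class of equations, and Taubes \cite{T16} treated dimension four.
  For $n=2$, Parker \cite{P} upgraded the convergence to $C^\infty_\loc$, taking Theorem~\ref{Thm_A} as input.
  Both \cite{HW} and \cite{WZ} work with a critical radius defined by the $L^2$--norm of $F_A$.
  To bound it from below they prove a non-linear interior estimate for the curvature, compare frequency functions with different base-points, and use a covering argument.
  None of these steps occurs here.
  We do keep the almost monotonicity of the frequency function, and we include its proof.
\end{remark}

\begin{remark}
  In \cite{HW} the passage from local gauges to a gauge over all of $M\setminus Z$ is made by reference to the patching argument of \cite{DK}.
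  A reader who grants this step in the same way can ignore Appendix~\ref{App_Topology}.
  We include that appendix because over an arbitrary open set patching meets a topological obstruction (Remark~\ref{Rmk_Solenoid}).
  Its only purpose is to show that the obstruction vanishes for $M\setminus Z$.
\end{remark}

\paragraph{Outline of the proof of Theorem~\ref{Thm_A}}
Suppose that $|F_A|$ is much larger than $R^{-2}$ somewhere in $B_{R/2}(x)$.
Let $y$ be a weighted maximum point of $|F_A|$ in $B_R(x)$ and set $r:=|F_A|^{-1/2}(y)$.
The curvature obeys a second order equation, and the second derivative test at $y$ gives
\[
  |\Psi|(y)\lesssim r\,|\nabla_{A\otimes B}\Psi|(y).
\]
The angle $\alpha$ drops out of this inequality because $\tan(\alpha)^2|F_A|\lesssim|\Psi|^2$.
On $B_r(y)$ the curvature is at most $4r^{-2}$, so the \emph{linear} theory of the Dirac equation converts the inequality into a lower bound for the frequency at $y$ and scale $r$.
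Monotonicity carries this bound to larger scales, and this forces $|\Psi|(x)\lesssim R^\omega$ for a fixed $\omega>0$.
Theorem~\ref{Thm_B} is the contrapositive.
It says that $|\Psi_i|^{\kappa+1}$ is uniformly Lipschitz and that $F_{A_i}$ is locally bounded away from $Z$, which yields the convergence.

\begin{conventions}
  Constants are called \emph{universal} if they depend only on $M$, $E$ and $B$.
  The letter $c$ and the symbols $\lesssim$ and $O(\cdot)$ refer to universal constants, unless a subscript records a further dependence.
  All radii are at most a small universal constant $r_0\leq1$.
  We abbreviate $\nabla_{A\otimes B}$ to $\nabla$, and write $\ii=\sqrt{-1}$ and $\Delta=\rd^*\rd+\rd\rd^*$.
  Inner products are real.
  Repeated frame indices are summed.
\end{conventions}

\section{A priori estimates}

We begin with the mean value inequality for $\Psi$.

\begin{prop}
  \label{Prop_MeanValue}
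  If $(A,\Psi,\alpha)$ solves \eqref{Eq_SW} and $\alpha\in(0,\pi/2]$, then
  \[
    |\Psi|^2(x)\lesssim r^{-3}\int_{B_r(x)}|\Psi|^2
  \]
  for all $x$ and $r$.
  In particular, $\|\Psi\|_{L^\infty}\lesssim1$.
\end{prop}

This will follow from the first of three identities.
From here to the end of Section~\ref{Sec_Main}, $(A,\Psi,\alpha)$ is a solution with $\alpha\in(0,\pi/2)$, unless stated otherwise.
Define a real one--form $b$, a number $\tau>0$, a function $\fe$ and a symmetric tensor $T$ by
\begin{gather*}
  F_A=\ii*b,\qquad \tau:=2\tan(\alpha)^2,\qquad \fe:=|\nabla\Psi|^2+\tau|b|^2,\\
  T_{jk}:=2\ip{\nabla_j\Psi}{\nabla_k\Psi}-|\nabla\Psi|^2\delta_{jk}-\tau b_jb_k.
\end{gather*}
The last equation in \eqref{Eq_SW} reads
\begin{equation}
  \label{Eq_b}
  \tau b_j=\ip{\ii\gamma_j\Psi}{\Psi};
  \qquad\text{hence,}\qquad
  \tau|b|\leq|\Psi|^2.
\end{equation}
Let $\sR_{jk}$ be the curvature of $\Hom(E,\slS)$, which is fixed, and put $\sR:=\frac12\gamma_j\gamma_k\sR_{jk}$.

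\begin{prop}
  With $q_l:=\varepsilon_{ljk}\bigl(2\ip{\ii\nabla_k\Psi}{\nabla_j\Psi}+\ip{\ii\sR_{jk}\Psi}{\Psi}\bigr)$ we have
  \begin{align}
    \label{Eq_Bochner}
    -\tfrac12\Delta|\Psi|^2&=\fe+\ip{\sR\Psi}{\Psi},\\
    \label{Eq_London}
    \tau\Delta b+2|\Psi|^2b&=q,\\
    \label{Eq_Stress}
    |\operatorname{div}T|&\lesssim|\Psi||\nabla\Psi|.
  \end{align}
\end{prop}

\begin{proof}
  We compute in an oriented orthonormal frame which is parallel at the point in question.
  Since $[\nabla_j,\nabla_k]=\ii\varepsilon_{jkl}b_l+\sR_{jk}$, the equation $\slD_{A\otimes B}^2\Psi=0$ becomes
  \begin{equation}
    \label{Eq_Weitzenbock}
    \nabla_j\nabla_j\Psi=\ii b_l\gamma_l\Psi+\sR\Psi.
  \end{equation}
  Pairing with $\Psi$ and using \eqref{Eq_b} gives \eqref{Eq_Bochner}.

  Multiplying the Dirac equation by $\gamma_l$ gives $\nabla_l\Psi=\varepsilon_{ljk}\gamma_k\nabla_j\Psi$.
  Therefore the curl of \eqref{Eq_b} is
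  \begin{equation}
    \label{Eq_Maxwell}
    \tau(*\rd b)_l=2\ip{\ii\nabla_l\Psi}{\Psi}.
  \end{equation}
  By the Bianchi identity $\rd^*b=0$, so taking the curl once more yields
  \[
    \tau(\Delta b)_l
    =2\varepsilon_{ljk}\ip{\ii\nabla_k\Psi}{\nabla_j\Psi}+\varepsilon_{ljk}\ip{\ii[\nabla_j,\nabla_k]\Psi}{\Psi}
    =q_l-2|\Psi|^2b_l.
  \]

  Finally,
  \[
    \nabla_jT_{jk}
    =2\ip{\nabla_j\nabla_j\Psi}{\nabla_k\Psi}+2\ip{\nabla_j\Psi}{[\nabla_j,\nabla_k]\Psi}-\tau b_j\nabla_jb_k.
  \]
  Up to $O(|\Psi||\nabla\Psi|)$, the first term is $\tau b_l\nabla_kb_l$ by \eqref{Eq_Weitzenbock} and \eqref{Eq_b}, and the second is $\tau b_l(\nabla_lb_k-\nabla_kb_l)$ by \eqref{Eq_Maxwell}.
  These two expressions cancel the third term.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_MeanValue}]
  By \eqref{Eq_Bochner}, $\Delta|\Psi|^2\leq c|\Psi|^2$.
  This is also true for $\alpha=\pi/2$, because then \eqref{Eq_Weitzenbock} holds with $b=0$.
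  Now apply the mean value inequality for non-negative subsolutions \cite[Theorem 9.20]{GT}.
\end{proof}

\section{Curvature controls \texorpdfstring{$\nabla\Psi$}{the derivative of Psi}}

The result of this section is linear: its proof uses only the Dirac equation.

\begin{prop}
  \label{Prop_Linear}
  If $|F_A|\leq4r^{-2}$ on $B_r(x)$, then
  \begin{equation}
    \label{Eq_Gradient}
    r|\nabla\Psi|(x)\lesssim\|\Psi\|_{L^\infty}.
  \end{equation}
  If, in addition, $|\Psi|(x)\lesssim r|\nabla\Psi|(x)$, then
  \begin{equation}
    \label{Eq_Poincare}
    \int_{\del B_r(x)}|\Psi|^2\lesssim r\int_{B_r(x)}|\nabla\Psi|^2.
  \end{equation}
\end{prop}

We need two standard facts.
They hold with uniform constants on small geodesic balls rescaled to radius one.
\begin{enumerate}
\item[(E1)]
  Every one--form $a$ on the closed ball can be written as $a'+\rd f$ with $\rd^*a'=0$ and $\|a'\|_{W^{1,6}}\lesssim\|\rd a\|_{L^6}$.
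  Here $f$ solves a Neumann problem; see \cite[Chapter 5]{W}.
\item[(E2)]
  Let $A=A_0+\ii a$ with $A_0$ a fixed smooth connection, and let $\slD_{A\otimes B}\Psi=0$.
  For $m\geq1$, bounds on $a$ in $W^{m,6}$ and on $\Psi$ in $L^2$ give interior bounds on $\Psi$ in $W^{m+1,6}$.
  This follows by repeatedly applying interior $L^p$--estimates to $\slD_{A_0\otimes B}\Psi=-\ii\gamma(a)\Psi$, since $W^{1,2}\subset L^6$, $W^{1,6}\subset C^{0,1/2}$ and $W^{m,6}$ is an algebra.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{Prop_Linear}]
  Rescale so that $r=1$ and $\|\Psi\|_{L^2(B_1)}=1$.
  By (E1) and (E2), in a suitable gauge $\nabla\Psi$ is bounded in $W^{1,6}(B_{1/2})$.
  Hence $|\nabla\Psi|$ is bounded in $C^{0,1/2}(B_{1/2})$, which proves \eqref{Eq_Gradient}.

  Set $\delta:=\|\nabla\Psi\|_{L^2(B_1)}$.
  We claim that $\delta\gtrsim1$, and may assume $\delta\leq1$.
  If $|\nabla\Psi|$ takes the value $\lambda$ in $B_{1/2}$, then by the H\"older bound it is at least $\lambda/2$ on a set of volume $\gtrsim\lambda^6$.
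  Thus $\lambda^8\lesssim\delta^2$; that is, $|\nabla\Psi|\lesssim\delta^{1/4}$ on $B_{1/2}$.
  The additional hypothesis now gives $|\Psi|\lesssim\delta^{1/4}$ on $B_{1/2}$.
  By the inequalities of Poincar\'e and Kato,
  \[
    1=\|\Psi\|_{L^2(B_1)}\lesssim\|\Psi\|_{L^2(B_{1/2})}+\delta\lesssim\delta^{1/4}.
  \]
  This proves the claim, and the trace inequality gives $\int_{\del B_1}|\Psi|^2\lesssim1+\delta^2\lesssim\delta^2$.
\end{proof}

\section{The frequency function}

\begin{definition}
  For $x\in M$ set
  \[
    h_x(r):=\frac1{r^2}\int_{\del B_r(x)}|\Psi|^2
    \qquad\text{and}\qquad
    I_x(r):=\int_{\del B_r(x)}\ip{\nabla_r\Psi}{\Psi}.
  \]
  Where $h_x(r)>0$, the \emph{frequency} is $N_x(r):=I_x(r)/(rh_x(r))$.
  We omit $x$ when it is fixed.
\end{definition}

\begin{remark}
  The frequency is due to Almgren \cite{A} and was brought into gauge theory by Taubes \cite{T13}.
  The next proposition is essentially known; see \cite[Section 4]{HW}.
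  We prove it with the stress--energy tensor $T$, as in \cite{WZ,Be}.
\end{remark}

\begin{prop}
  \label{Prop_Frequency}
  For every $r$,
  \begin{equation}
    \label{Eq_Ball}
    \int_{B_r}|\Psi|^2\leq r^3h(r).
  \end{equation}
  In particular, once $h$ is positive it stays positive.
  Where $h>0$,
  \begin{align}
    \label{Eq_NEnergy}
    N&=\frac1{rh}\int_{B_r}\fe+O(r^2)\geq-\frac12,\\
    \label{Eq_Growth}
    r(\log h)'&=2N+O(r^2),\\
    \label{Eq_Monotone}
    N'&\geq\frac2{r^3h}\int_{\del B_r}|r\nabla_r\Psi-N\Psi|^2-cr(1+N).
  \end{align}
  Consequently, $N$ is \emph{almost monotone}: $e^{cr^2}(1+N(r))$ is non-decreasing.
\end{prop}

\begin{proof}
  Differentiating $h$ and integrating \eqref{Eq_Bochner} gives
  \begin{equation}
    \label{Eq_hI}
    h'=2r^{-2}I+O(r)h
    \qquad\text{and}\qquad
    I=\int_{B_r}\bigl(\fe+\ip{\sR\Psi}{\Psi}\bigr).
  \end{equation}
  Hence $(r^3h)'\geq2r^2h-cr\int_{B_r}|\Psi|^2$, which integrates to $r^3h\geq(2-cr^2)\int_{B_r}|\Psi|^2$.
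  This proves \eqref{Eq_Ball}.
  Now \eqref{Eq_NEnergy} and \eqref{Eq_Growth} follow from \eqref{Eq_hI}.

  Apply the divergence theorem to $T(r\del_r,\cdot)$.
  Since $\nabla(r\del_r)=\mathrm{id}+O(r^2)$, $\tr T=-\fe$ and $|T|\lesssim\fe$, we obtain from \eqref{Eq_Stress} that
  \[
    r\int_{\del B_r}T(\del_r,\del_r)=-\int_{B_r}\fe+O\Bigl(\int_{B_r}\bigl(r^2\fe+|\Psi|^2\bigr)\Bigr).
  \]
  The error is $O(r^3(1+N)h)$ by \eqref{Eq_Ball} and \eqref{Eq_NEnergy}.
  As $T(\del_r,\del_r)\geq2|\nabla_r\Psi|^2-\fe$, it follows that
  \[
    rI'-I=r\int_{\del B_r}\fe-\int_{B_r}\fe+O(r^3h)
    \geq2r\int_{\del B_r}|\nabla_r\Psi|^2-cr^3(1+N)h.
  \]
  Together with \eqref{Eq_Growth} this gives
  \[
    N'=\frac{rI'-I}{r^2h}-N\frac{h'}h
    \geq\frac2{rh}\Bigl(\int_{\del B_r}|\nabla_r\Psi|^2-N^2h\Bigr)-cr(1+N).
  \]
  Expanding the square in \eqref{Eq_Monotone} shows that this is the same inequality.
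\end{proof}

\section{\texorpdfstring{$|\Psi|$}{|Psi|} controls the curvature}
\label{Sec_Main}

The following alternative is the heart of the article.

\begin{prop}
  \label{Prop_Alternative}
  There are universal constants $\omega,r_1,c_1>0$ such that for all $x\in M$ and $R\leq r_1/2$
  \[
    \sup_{B_{R/2}(x)}|F_A|\leq c_1R^{-2}
    \qquad\text{or}\qquad
    |\Psi|(x)\leq c_1R^\omega.
  \]
\end{prop}

We first deduce the pointwise estimate from it.

\begin{proof}[Proof of Theorem~\ref{Thm_B}]
  Set $\kappa:=1/\omega$ and suppose that $\Psi(x)\neq0$.
  Take $R:=\theta|\Psi|^\kappa(x)$ with $\theta>0$ universal and so small that $c_1\theta^\omega<1$ and, by Proposition~\ref{Prop_MeanValue}, $R\leq r_1/2$.
  The second alternative fails, so $|F_A|\lesssim R^{-2}$ on $B_{R/2}(x)$.
  Then \eqref{Eq_Gradient}, with $r$ a small universal multiple of $R$, gives $|\nabla\Psi|(x)\lesssim R^{-1}$.
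\end{proof}

\begin{remark}
  Passing to a weighted maximum point, as we do below, is the device of Heinz and Schoen; see \cite{S}.
  Equation \eqref{Eq_London} is an analogue of the London equation, to which the maximum principle is applied in the abelian Higgs model \cite{JT,PS}.
  A related identity is used in integrated form in \cite[Section 5]{HW}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{Prop_Alternative}]
  On the closed ball $\bar B_R(x)$ set
  \[
    \phi:=\frac{R^2-d(x,\cdot)^2}{4R}.
  \]
  Then $\phi\leq R/4$, $|\rd\phi|\leq\frac12$ and $|\phi\Delta\phi|\lesssim1$.
  Let $K$ be the maximum of $\phi^2|b|$, and let $K_0\geq1$ be a universal constant to be fixed in Step~\ref{Step_Max}.
  Since $\phi\geq3R/16$ on $B_{R/2}(x)$, the first alternative holds if $K\leq K_0$.

  Suppose that $K>K_0$, and let $y$ be a point where the maximum is attained.
  By \eqref{Eq_b}, $\Psi(y)\neq0$, so $h_y$ is positive at every radius.
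  Set
  \[
    r:=|b|^{-1/2}(y)=K^{-1/2}\phi(y)\leq\phi(y).
  \]
  Since $|\rd\phi|\leq\frac12$, the ball $B_r(y)$ lies in $B_R(x)$, and $\phi\geq\phi(y)/2$ on it.
  Therefore
  \begin{equation}
    \label{Eq_Picked}
    |F_A|\leq4r^{-2}\quad\text{on }B_r(y).
  \end{equation}
  We derive the second alternative in three steps.

  \setcounter{step}{0}
  \begin{step}
    \label{Step_Max}
    If $K_0$ is large, then $|\Psi|(y)\lesssim r|\nabla\Psi|(y)$.
  \end{step}

  Where $b\neq0$, Bochner's formula and Kato's inequality give $|b|\Delta|b|\leq\ip{\Delta b}{b}+c|b|^2$.
  Hence, by \eqref{Eq_London} and \eqref{Eq_b},
  \[
    \tau\Delta|b|+2|\Psi|^2|b|\leq c|\nabla\Psi|^2+c|\Psi|^2.
  \]
  The function $|b|-K\phi^{-2}$ has a local maximum at $y$.
  At this point, therefore,
  \[
    \tau\Delta|b|\geq\tau K\Delta(\phi^{-2})\geq-c\tau K\phi^{-4}
    =-\frac cK\tau|b|^2\geq-\frac cK|\Psi|^2|b|,
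  \]
  where the last inequality is \eqref{Eq_b} again.
  Moreover, $|b|(y)\geq K$ because $\phi\leq1$.
  Altogether,
  \[
    \Bigl(2-\frac cK\Bigr)|\Psi|^2|b|\leq c|\nabla\Psi|^2\quad\text{at }y.
  \]
  It suffices to take $K_0\geq c$.

  \begin{step}
    \label{Step_Decay}
    There are universal $\omega,r_1>0$ such that $h_y(t)\lesssim t^{2\omega}$ for $r\leq t\leq r_1$.
  \end{step}

  By \eqref{Eq_Picked} and Step~\ref{Step_Max}, the inequality \eqref{Eq_Poincare} holds on $B_r(y)$.
  In view of \eqref{Eq_NEnergy}, it implies $N_y(r)\geq2\omega-cr^2$ for a universal $\omega\in(0,1)$.
  By almost monotonicity, $N_y(t)\geq2\omega-ct^2$ for $t\geq r$.
  If $r_1$ is small, then \eqref{Eq_Growth} gives $t(\log h_y)'(t)\geq2\omega$ on $[r,r_1]$.
  Thus $h_y(t)\leq(t/r_1)^{2\omega}h_y(r_1)$, and $h_y(r_1)\lesssim1$ by Proposition~\ref{Prop_MeanValue}.

  \begin{step}
    We have $|\Psi|(x)\lesssim R^\omega$.
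  \end{step}

  Since $r\leq2R\leq r_1$, Proposition~\ref{Prop_MeanValue}, \eqref{Eq_Ball} and Step~\ref{Step_Decay} give
  \[
    |\Psi|^2(x)\lesssim R^{-3}\int_{B_R(x)}|\Psi|^2\leq R^{-3}\int_{B_{2R}(y)}|\Psi|^2\leq8h_y(2R)\lesssim R^{2\omega}.
    \qedhere
  \]
\end{proof}

\section{\texorpdfstring{$Z$}{Z} has empty interior}
\label{Sec_Z}

Let $(A_i,\Psi_i,\alpha_i)$ be solutions with $\alpha_i\in(0,\pi/2)$ and $\alpha_i\to0$.
By Theorem~\ref{Thm_B} and Kato's inequality, the functions $|\Psi_i|^{\kappa+1}$ are uniformly Lipschitz.
Hence $|\Psi_i|$ is bounded in $C^{0,1/(\kappa+1)}(M)$.
Fix $0<\beta<1/(\kappa+1)$.
By the Arzel\`a--Ascoli theorem, along a subsequence
\begin{equation}
  \label{Eq_NormLimit}
  |\Psi_i|\to u\quad\text{in }C^{0,\beta}(M),\qquad\text{and}\qquad\|u\|_{L^2}=1.
\end{equation}
Define the closed set $Z:=u^{-1}(0)$.
Write $h_{i,x}$ and $N_{i,x}$ for the functions attached to the $i$--th solution, and set
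\[
  \bar h_x(r):=\lim_{i\to\infty}h_{i,x}(r)=\frac1{r^2}\int_{\del B_r(x)}u^2.
\]

\begin{prop}
  \label{Prop_NowhereDense}
  The interior of $Z$ is empty, and $\bar h_x(r)>0$ for all $x$ and $r$.
\end{prop}

\begin{proof}
  As in \cite{WZ}, we pass to the limit in a growth estimate for $h_{i,x}$.
  Suppose that $\bar h_x(r)>0$ for some $r\leq r_0/2$.
  Then $h_{i,x}(2r)/h_{i,x}(r)$ is bounded for large $i$.
  By \eqref{Eq_Growth} and almost monotonicity, so is $N_{i,x}(r)$.
  The same two facts give a constant $\Lambda$, independent of $i$, such that $s(\log h_{i,x})'(s)\leq\Lambda$ for all $s\leq r$ with $h_{i,x}(s)>0$.
  For these $s$,
  \[
    h_{i,x}(s)\geq(s/r)^\Lambda h_{i,x}(r),
  \]
  and by continuity this holds on all of $(0,r]$.
  Thus $\bar h_x>0$ on $(0,r]$.

  If $x$ is an interior point of $Z$, then $\bar h_x$ vanishes near $0$, and by the above $B_{r_0/2}(x)\subset Z$.
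  The interior of $Z$ is therefore closed.
  Since $M$ is connected and $u\neq0$, it is empty.
  The last assertion follows by passing to the limit in \eqref{Eq_Ball}.
\end{proof}

\section{Convergence away from \texorpdfstring{$Z$}{Z}}

It remains to choose gauges.
Fix a smooth connection $A_0$ on $\sL$.
Call an open set $\Omega\subset M$ \emph{admissible} if $H_1(\Omega;\Z)$ modulo torsion is a free abelian group, possibly of infinite rank.
For example, $M$ and all domains with smooth boundary are admissible.
So is $M\setminus Z$, by Proposition~\ref{Prop_Admissible}.
The following is the abelian case of the usual patching argument.

\begin{prop}
  \label{Prop_Gauge}
  Let $A_i=A_0+\ii a_i$ be smooth connections over an admissible set $\Omega$, with $F_{A_i}$ bounded in $L^\infty_\loc$.
  After gauge transformations over $\Omega$, $a_i$ is bounded in $W^{1,6}_\loc$ and $\rd^*a_i$ is bounded in $C^\infty_\loc$.
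\end{prop}

Granting this for a moment, we finish the argument.

\begin{proof}[Proof of Theorem~\ref{Thm_A}]
  If $\limsup\alpha_i>0$, pass to a subsequence with $\alpha_i\to\alpha>0$.
  By Proposition~\ref{Prop_MeanValue}, $F_{A_i}=\cot(\alpha_i)^2\mu(\Psi_i)$ is bounded, so Proposition~\ref{Prop_Gauge} applies with $\Omega=M$.
  A bound on $a_i$ in $W^{m,6}$ bounds $\Psi_i$ in $W^{m+1,6}$ by (E2).
  This bounds $\rd a_i$ in $W^{m+1,6}$, and hence $a_i$ in $W^{m+2,6}$.
  By induction all derivatives are bounded, and a subsequence converges in $C^\infty$.

  If $\alpha_i\to0$, let $u$ and $Z$ be as in Section~\ref{Sec_Z}.
  By Theorem~\ref{Thm_B} and \eqref{Eq_NormLimit}, $F_{A_i}$ is bounded on compact subsets of $M\setminus Z$.
  By Proposition~\ref{Prop_Gauge} and (E2), after gauge transformations a subsequence of $(a_i,\Psi_i)$ converges weakly in $W^{1,6}_\loc\times W^{2,6}_\loc$, and hence strongly in $C^0_\loc\times C^1_\loc$, to a limit $(a,\Psi)$ with $\rd^*a$ smooth.
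  With $A:=A_0+\ii a$ we have
  \[
    |\Psi|=u,\qquad\slD_{A\otimes B}\Psi=0,\qquad\mu(\Psi)=\lim_{i\to\infty}\tan(\alpha_i)^2F_{A_i}=0
  \]
  on $M\setminus Z$.
  Together with \eqref{Eq_NormLimit} and Proposition~\ref{Prop_NowhereDense}, this proves every assertion except smoothness of the limit.

  Since $\tau_i\Delta b_i\to0$ as distributions, \eqref{Eq_London} becomes $2|\Psi|^2b=q$ in the limit.
  If $a\in W^{m,6}_\loc$, then $\Psi\in W^{m+1,6}_\loc$.
  Hence $q$, $b$ and $\rd a$ lie in $W^{m,6}_\loc$, and $a\in W^{m+1,6}_\loc$.
  By induction, $A$ and $\Psi$ are smooth.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_Gauge}]
  Choose cycles representing a basis of $H_1(\Omega;\Z)$ modulo torsion.
  The winding numbers of a map $\Omega\to\rU(1)$ along them can be prescribed at will.
  We may thus assume that the integrals of $a_i$ over these cycles lie in $[0,2\pi)$.
  By Stokes' theorem, the integral of $a_i$ over any fixed cycle is then bounded.

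  Take a locally finite cover of $\Omega$ by small balls $U_j\Subset\Omega$ with centres $x_j$, and a subordinate partition of unity $\chi_j$.
  Fix a base-point in each component of $\Omega$, and paths $p_j$ from the base-points to the points $x_j$.
  By (E1), on $U_j$ we have $a_i=a_{ij}+\rd f_{ij}$ with $a_{ij}$ coclosed and bounded in $W^{1,6}\subset L^\infty$ as $i\to\infty$.
  Normalise $f_{ij}$ by $f_{ij}(x_j)=\int_{p_j}a_i$.

  For $z\in U_j\cap U_l$, the number $f_{ij}(z)-f_{il}(z)$ differs by a bounded amount from the integral of $a_i$ over a fixed loop, so it is bounded.
  The function $f_{ij}-f_{il}$ has the bounded, coclosed differential $a_{il}-a_{ij}$.
  It is therefore harmonic and bounded in $C^\infty_\loc(U_j\cap U_l)$.
  Set $f_i:=\sum_l\chi_lf_{il}$.
  On $U_j$,
  \[
    a_i-\rd f_i=a_{ij}+\rd\sum_l\chi_l(f_{ij}-f_{il}),
  \]
  so $a_i-\rd f_i$ has the required bounds.
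\end{proof}

\begin{remark}
  \label{Rmk_Solenoid}
  Some hypothesis on $\Omega$ is needed.
  The complement $\Omega\subset S^3$ of a dyadic solenoid has $H_1(\Omega;\Z)\cong\Z[\frac12]$.
  Every map $\Omega\to\rU(1)$ is null-homotopic, but there is a closed one--form $a$ which is not exact.
  No subsequence of the flat connections $\rd+\ii ma$, $m\in\N$, converges after gauge transformations over $\Omega$.
\end{remark}

\appendix
\section{The first homology of \texorpdfstring{$M\setminus Z$}{M - Z}}
\label{App_Topology}

We keep the notation of Section~\ref{Sec_Z} and use nothing that comes after it.

\begin{prop}
  \label{Prop_Admissible}
  The set $M\setminus Z$ is admissible.
\end{prop}

This is a topological consequence of the next statement.

\begin{prop}
  \label{Prop_Cut}
  Every closed, connected set $Y\subset Z$ with more than one point is the union of two proper closed subsets which share at most two points.
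\end{prop}

\begin{remark}
  Pinching the frequency at several points, as we do below, is a familiar tool in the study of zero sets; cf.~\cite{T14,Zh}.
  That decomposability excludes solenoid-like behaviour is known in shape theory; cf.~\cite{KM}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{Prop_Admissible}]
  For a closed set $X\subset Z$, the \v Cech cohomology group $\check H^1(X)$ with integer coefficients is torsion-free.
  We show, by induction on the rank and for all $X$ at once, that each subgroup $G\subset\check H^1(X)$ of finite rank is finitely generated.

  Let $0\neq g\in G$.
  By continuity of \v Cech cohomology and Zorn's lemma, there is a minimal closed set $Y\subset X$ with $g|_Y\neq0$.
  It is connected and is not a point.
  Write $Y=Y_1\cup Y_2$ as in Proposition~\ref{Prop_Cut}.
  The class $g$ vanishes on $Y_1$ and $Y_2$ but not on $Y$.
  Hence $G|_{Y_1}$, $G|_{Y_2}$ and the kernel of $G\to G|_Y$ have smaller rank than $G$, and so are finitely generated.
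  By Mayer--Vietoris, the kernel of $\check H^1(Y)\to\check H^1(Y_1)\oplus\check H^1(Y_2)$ is finitely generated as well.
  Thus $G|_Y$ is finitely generated, and so is $G$.

  Poincar\'e--Alexander--Lefschetz duality \cite[Section VI.8]{Br} gives an exact sequence
  \[
    H_2(M)\to\check H^1(Z)\to H_1(M\setminus Z)\to H_1(M)
  \]
  whose outer terms are finitely generated.
  Hence all subgroups of finite rank in $H_1(M\setminus Z)$, and in its quotient by torsion, are finitely generated.
  By Pontryagin's criterion \cite[Theorem 19.1]{F}, a countable torsion-free abelian group with this property is free.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_Cut}]
  Let $\sigma>0$ be an absolute constant, small enough for Step~\ref{Step_Cut}.
  For each $\Lambda\in\N$ let $\eta=\eta(\Lambda,\sigma)>0$ be small enough for Step~\ref{Step_Thin}.
  Set
  \[
    D_y(r):=\tfrac12\log_2\bigl(\bar h_y(2r)/\bar h_y(r)\bigr).
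  \]
  By Proposition~\ref{Prop_NowhereDense}, this is defined and continuous in $y$.

  \setcounter{step}{0}
  \begin{step}
    \label{Step_Baire}
    There are $\Lambda,m\in\N$, $\nu\in\Q\cap[1/\Lambda,\Lambda]$ and a non-empty, relatively open set $V\subset Y$ such that $|D_y(r)-\nu|\leq\eta$ for all $y\in V$ and $r\leq1/m$.
  \end{step}

  By \eqref{Eq_Growth}, $\frac12\log_2(h_{i,y}(2r)/h_{i,y}(r))$ is, up to $O(r^2)$, the mean of $N_{i,y}$ over $[r,2r]$ with respect to $\rd t/t$.
  Almost monotonicity gives $1+D_y(s)\leq e^{cr^2}(1+D_y(r))$ for $s\leq r$.
  Hence $D_y(r)$ has a finite limit as $r\to0$.
  For $y\in Z$ this limit is at least $\beta$, because $\bar h_y(r)\lesssim r^{2\beta}$.
  Thus the stated inequality defines countably many closed sets, indexed by $(\Lambda,m,\nu)$, which cover $Y$.
  By Baire's theorem one of them has an interior point in $Y$.

  \medskip
  Shrink $V$ to the intersection of $Y$ with a ball, centred in $Y$, whose radius is much smaller than $\eta$, $1/m$ and the diameter of $Y$.
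  We work in normal coordinates about its centre.

  \begin{step}
    \label{Step_Thin}
    Every Euclidean triangle with vertices $y_0,y_1,y_2\in V$ has area at most $\sigma$ times the square of its diameter.
  \end{step}

  Suppose not, and let $r:=\max d(y_j,y_l)$.
  Set $S:=B_{4r}(y_0)\setminus B_{2r}(y_0)$ and $X_j:=\frac12\nabla d(y_j,\cdot)^2$.
  Fix $i$ large.
  By Step~\ref{Step_Baire} at the radii $r/2$ and $6r$, and by almost monotonicity, $|N_{i,y_j}-\nu|\lesssim_\Lambda\eta$ on $[r,6r]$.
  In particular, the values of $h_{i,y_j}$ on this interval are comparable.
  Since $S\subset B_{5r}(y_j)\setminus B_r(y_j)$, integrating \eqref{Eq_Monotone} over $[r,5r]$ and using \eqref{Eq_Ball} gives
  \[
    \int_S|\nabla_{X_j}\Psi_i-\nu\Psi_i|^2
    \lesssim_\Lambda\eta\int_{B_{5r}(y_j)}|\Psi_i|^2
    \leq\eta\int_{B_{6r}(y_0)}|\Psi_i|^2
    \lesssim_\Lambda\eta\int_S|\Psi_i|^2.
  \]
  Put $w:=\sum_j|\nabla_{X_j}\Psi_i-\nu\Psi_i|$.
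  On $S$ we have $X_0-X_j=y_j-y_0+O(r^2)$, and $|\nabla_{X_0-X_j}\Psi_i|\leq w$.
  By our assumption on the triangle, the derivatives of $\Psi_i$ in two orthonormal directions are $\lesssim_\sigma w/r$.
  The Dirac equation then bounds the third.
  Hence $\nu|\Psi_i|\leq w+|\nabla_{X_0}\Psi_i|\lesssim_\sigma w$ on $S$, and
  \[
    0<\int_S|\Psi_i|^2\lesssim_{\Lambda,\sigma}\eta\int_S|\Psi_i|^2.
  \]
  This is impossible if $\eta$ is small.

  \begin{step}
    \label{Step_Cut}
    There is a non-empty, relatively open set $U\subset Y$ with $\bar U\subset V$ and at most two boundary points.
  \end{step}

  Since $Y$ is connected, it meets every small sphere about each of its points.
  We can therefore choose $p,p',p''\in V$ near the centre such that $R:=|p-p'|$ is small and $|p''-p|,|p''-p'|\in[R/3,R]$.

  Set $v_0:=(p'-p)/R$.
  For $j\geq1$ let $v_j$ be a unit vector along the line from $p$ to some point of $Y$ at distance $2^{-j}R$.
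  By Step~\ref{Step_Thin} the signs can be chosen so that $v_j=v_{j-1}+O(\sigma)$, and
  \[
    \frac{y-p}{|y-p|}=\pm v_j+O(\sigma)
    \quad\text{for }y\in Y\text{ with }2^{-j-2}R\leq|y-p|\leq2^{-j}R.
  \]
  The sign here does not depend on the choice of $j$, and it is locally constant in $y$.
  Let $U_p$ be the set of $y\in Y$ with $0<|y-p|<2R/3$ and positive sign.
  Define $U_{p'}$ by exchanging $p$ and $p'$, and set $U:=U_p\cup U_{p'}$.

  A boundary point of $U_p$ other than $p$ has the form $p+\frac23(p'-p)+O(\sigma R)$, and so lies in $U_{p'}$.
  The same holds with $p$ and $p'$ exchanged.
  Hence the boundary of $U$ is contained in $\{p,p'\}$.
  By Step~\ref{Step_Thin}, $p''$ lies within $O(\sigma R)$ of the middle third of the segment from $p$ to $p'$, so $p''\in U$.

  \medskip
  The sets $\bar U$ and $Y\setminus U$ give the required decomposition.
\end{proof}

\begin{thebibliography}{Tau16}

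\bibitem[Alm79]{A}
F.~J. Almgren, Jr., \emph{Dirichlet's problem for multiple valued functions and the regularity of mass minimizing integral currents}, Minimal submanifolds and geodesics, North-Holland, 1979, 1--6.

\bibitem[Ber24]{Be}
G.~Bera, \emph{Growth of spinors in the generalized Seiberg--Witten equations on $\mathbf{R}^4$ and $\mathbf{R}^3$}, arXiv:2401.00100.

\bibitem[Bre93]{Br}
G.~E. Bredon, \emph{Topology and geometry}, Springer, 1993.

\bibitem[DK90]{DK}
S.~K. Donaldson and P.~B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem[Fuc70]{F}
L.~Fuchs, \emph{Infinite abelian groups}, Vol.~I, Academic Press, 1970.

\bibitem[GT01]{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[HW15]{HW}
A.~Haydys and T.~Walpuski, \emph{A compactness theorem for the Seiberg--Witten equation with multiple spinors in dimension three}, Geom. Funct. Anal. \textbf{25} (2015), 1799--1821; corrected version, arXiv:1406.5683.

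\bibitem[JT80]{JT}
A.~Jaffe and C.~H. Taubes, \emph{Vortices and monopoles}, Birkh\"auser, 1980.

\bibitem[KM79]{KM}
J.~Krasinkiewicz and P.~Minc, \emph{Generalized paths and pointed $1$--movability}, Fund. Math. \textbf{104} (1979), 141--153.

\bibitem[Par23]{P}
G.~J. Parker, \emph{Concentrating Dirac operators and generalized Seiberg--Witten equations}, arXiv:2307.00694.

\bibitem[PS21]{PS}
A.~Pigati and D.~Stern, \emph{Minimal submanifolds from the abelian Higgs model}, Invent. Math. \textbf{223} (2021), 1027--1095.

\bibitem[Sch84]{S}
R.~Schoen, \emph{Analytic aspects of the harmonic map problem}, Seminar on nonlinear partial differential equations, Springer, 1984, 321--358.

\bibitem[Tau13]{T13}
C.~H. Taubes, \emph{$\mathrm{PSL}(2;\mathbf{C})$ connections on $3$--manifolds with $L^2$ bounds on curvature}, Camb. J. Math. \textbf{1} (2013), 239--397.

\bibitem[Tau14]{T14}
C.~H. Taubes, \emph{The zero loci of $\Z/2$ harmonic spinors in dimension $2$, $3$ and $4$}, arXiv:1407.6206.

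\bibitem[Tau16]{T16}
C.~H. Taubes, \emph{On the behavior of sequences of solutions to $\rU(1)$ Seiberg--Witten systems in dimension $4$}, arXiv:1610.07163.

\bibitem[WZ21]{WZ}
T.~Walpuski and B.~Zhang, \emph{On the compactness problem for a family of generalized Seiberg--Witten equations in dimension $3$}, Duke Math. J. \textbf{170} (2021), 3891--3934.

\bibitem[Weh04]{W}
K.~Wehrheim, \emph{Uhlenbeck compactness}, European Mathematical Society, 2004.

\bibitem[Zha22]{Zh}
B.~Zhang, \emph{Rectifiability and Minkowski bounds for the zero loci of $\Z/2$ harmonic spinors in dimension $4$}, Comm. Anal. Geom. \textbf{30} (2022).

\end{thebibliography}
\end{document}
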